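\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\eps{{\varepsilon}}
\def\hw{{\widehat w}}
\def\mm{{\mathfrak m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The gap between Mahler's and Koksma's exponents]{The gap between Mahler's and Koksma's exponents in fields of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$. Bell and Bugeaud proved that Mahler's and Koksma's exponents on $\F_q((T^{-1}))$ satisfy $0\le w_n-w_n^*\le n-1$, so that the two classifications coincide. We sharpen the upper bound to $\min\{n-1,w_m+1\}$, where $m=\lfloor(1-1/p)(n-1)\rfloor$. Hence the analogue of Bugeaud's Main Problem has a negative answer for every $q$. Conversely, we prescribe both exponents in all degrees at once, with differences asymptotic to $(1-\eps)n$, provided that $w_n^*/n$ exceeds a suitable constant. In particular, the two types of an $S$-number can differ by any amount in $[0,1)$.
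\end{abstract}

\maketitle

\section{Introduction}

The classifications of Mahler \cite{Mah32} and Koksma \cite{Ko39} rest on two sequences of exponents. The exponent $w_n(\xi)$ measures how small a polynomial of degree at most $n$ can be at $\xi$, and $w_n^*(\xi)$ measures how close its roots can be to $\xi$. For real numbers they differ by at most $n-1$. The Main Problem of \cite[Chapter 3]{BuLiv} asks whether any two non-decreasing sequences with
\begin{equation}\label{main}
n\le w_n^*\le w_n\le w_n^*+n-1,\qquad n\ge1,
\end{equation}
are the sequences of exponents of some real number. R.~C.~Baker \cite{Ba76}, building on Schmidt's construction of $T$-numbers \cite{Schm71}, showed that this is so if $w_n-w_n^*\le (n-1)/n$ and $w_n$ exceeds a certain cubic polynomial in $n$; see \cite[Chapter 7]{BuLiv}. Larger differences were then obtained in one degree at a time \cite{Bu03}. Bugeaud and Dujella \cite{BuDu11} proved that, for $n\ge4$, the function $w_n-w_n^*$ takes every value in $[0,\frac n2+\frac{n-2}{4(n-1)})$.

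We study these questions in positive characteristic. Let $q$ be a power of a prime $p$, and put $K=\F_q(T)$ and $K_\infty=\F_q((T^{-1}))$. The valuation $\nu$ with $\nu(T)=-1$ and the absolute value $|\cdot|=q^{-\nu(\cdot)}$ extend to the completion $C_\infty$ of an algebraic closure of $K_\infty$. For $P$ in $\F_q[T][X]$, let $H(P)$ be the largest absolute value of a coefficient. If $\alpha$ is algebraic over $K$, then $P_\alpha$ is its primitive minimal polynomial over $\F_q[T]$, and $H(\alpha)=H(P_\alpha)$.

\begin{definition}
For $\xi$ in $K_\infty$ and $n\ge1$, the exponents $w_n(\xi)$ and $w_n^*(\xi)$ are the suprema of the real numbers $w$ such that, respectively,
$$
0<|P(\xi)|<H(P)^{-w},\qquad 0<|\xi-\alpha|<H(\alpha)^{-w-1}
$$
hold for infinitely many $P$ in $\F_q[T][X]$, and for infinitely many algebraic $\alpha$ in $K_\infty$, of degree at most $n$. We put $w_0(\xi)=0$. The two types of $\xi$ are
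$$
w(\xi)=\limsup_{n\to\infty}\frac{w_n(\xi)}n,\qquad w^*(\xi)=\limsup_{n\to\infty}\frac{w_n^*(\xi)}n .
$$
\end{definition}

One calls $\xi$ an $S$-number if $0<w(\xi)<\infty$, and a $T$-number if $w(\xi)$ is infinite while every $w_n(\xi)$ is finite. Bell and Bugeaud \cite[Theorems 1.4 and 1.5]{BB} proved that
\begin{equation}\label{BB}
w_n^*(\xi)\le w_n(\xi)\le w_n^*(\xi)+n-1,
\end{equation}
and deduced that Mahler's and Koksma's classes in $K_\infty$ are the same. In the other direction, Ooto \cite{Oo17,Oo18} found, for any $d\ge2$ and $\delta$ in $[0,1]$, power series with $w_n-w_n^*=\delta$ for $2\le n\le d$. Algebraic examples with $w_n\ne w_n^*$ are given in \cite{AyOo}.

Our first result sharpens \eqref{BB}.

\begin{theorem}\label{Th:ineq}
Let $n\ge1$ and $m=\lfloor(1-1/p)(n-1)\rfloor$. If $\xi$ in $K_\infty$ is not algebraic of degree at most $n$, then
$$
w_n(\xi)\le w_n^*(\xi)+\min\{n-1,\ w_m(\xi)+1\}.
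$$
\end{theorem}

For $n\ge p+2$ we have $m\le n-3$, so the equalities $w_m(\xi)=m$, $w_n^*(\xi)=n$ and $w_n(\xi)=2n-1$ are incompatible, although \eqref{main} allows them. Thus \emph{the analogue of the Main Problem has a negative answer for every $q$}. Our second result shows that the answer is nearly positive above a linear threshold.

\begin{theorem}\label{Th:presc}
For every $\eps>0$ there is $\tau=\tau(\eps,q)$ with the following property. Let $(w_n)_{n\ge1}$ and $(w_n^*)_{n\ge1}$ be non-decreasing sequences of real numbers with
$$
\tau n\le w_n^*\le w_n\le w_n^*+(1-\eps)(n-1),\qquad n\ge1.
$$
For the finitely many $n\le\tau$ with $n\equiv1\pmod p$, assume also that $w_n\le w_n^*+1$. Then there is $\xi$ in $K_\infty$ such that $w_n(\xi)=w_n$ and $w_n^*(\xi)=w_n^*$ for every $n\ge1$.
\end{theorem}

By Theorem \ref{Th:ineq}, any such $\tau$ is at least $(1-\eps)p/(p-1)$, which exceeds $1$ when $\eps<1/p$.

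By \eqref{BB}, the two types of an $S$-number differ by at most $1$. This bound is best possible, so the agreement of the two classifications does not extend to types.

\begin{corollary}\label{Cor}
Let $0\le\delta<1$. For every sufficiently large real number $\omega$, there is an $S$-number $\xi$ in $K_\infty$ with
$$
w^*(\xi)=\omega,\qquad w(\xi)=\omega+\delta .
$$
If $\delta>0$, one can also require that $w_n^*(\xi)<w_n(\xi)$ for every $n\ge2$.
\end{corollary}

The last assertion answers \cite[Problem 6.2]{BB}, which asks whether the two exponents can differ for infinitely many $n$. Theorem \ref{Th:presc} also shows that the values of $w_n-w_n^*$ at $S$-numbers cover $[0,n-1)$ if $p\nmid n-1$, and $[0,n-o(n)]$ in general. Finally, the upper bound in \eqref{BB} is attained asymptotically at a single point.

\begin{theorem}\label{Th:T}
There is a $T$-number $\xi$ in $K_\infty$ such that $(w_n(\xi)-w_n^*(\xi))/n$ tends to $1$ as $n$ tends to infinity.
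\end{theorem}

As in \cite{Schm71,Ba76}, we obtain $\xi$ as a limit of algebraic elements, and as in \cite{Bu03} the two exponents are separated by using elements with a close conjugate. In the real case, unwanted approximants are excluded by theorems of Roth type, which fail in $K_\infty$ by Mahler's example \cite{Mah49}. We replace them by a specialization argument and a random translation.

Section 2 contains a general form of Theorem \ref{Th:presc} and a result on uniform exponents. After some lemmas in Section 3, we prove the inequalities in Section 4. Sections 5 and 6 contain the constructions, and Section 7 records what remains open.

\section{Close conjugates and uniform exponents}

We write $h=\log_qH$, $\nu^+=\max\{\nu,0\}$ and $\mm=\{\xi\in K_\infty:\nu(\xi)\ge1\}$. For a separable algebraic $\beta$ with $\nu(\beta)\ge0$, put
$$
s(\beta)=\sum_{\beta'\ne\beta}\nu^+(\beta-\beta'),
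$$
where $\beta'$ runs over the other roots of $P_\beta$. We need elements for which $s$ is large and which are poorly approximable in small degrees.

\begin{definition}
Let $n\ge N\ge1$ be integers and $\Delta\ge0$. The triple $(n,N,\Delta)$ is admissible if, for every $\Lambda\ge1$, there are separable $\theta$ in $\mm$, of degree $n$ and of arbitrarily large height, such that $s(\theta)\ge\Delta h(\theta)$ and
\begin{equation}\label{adm}
\min\{\nu(\theta-\beta),\Lambda h(\theta)\}\le(m+1)h(\beta)+h(\theta)/\Lambda
\end{equation}
for every algebraic $\beta$ in $C_\infty$ of degree $m<N$.
\end{definition}

Admissibility is preserved when $N$ or $\Delta$ decreases, and $(1,1,0)$ is admissible.

\begin{proposition}\label{Pr:adm}
\begin{enumerate}
\item If $n\ge2$ and $0\le\Delta<2-2/n$, then $(n,1,\Delta)$ is admissible.
\item If $p\nmid n-1$ and $0\le\Delta<n-1$, then $(n,1,\Delta)$ is admissible.
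\item For every $\eps$ in $(0,1)$ there is $C\ge1$ such that $(n,\lceil n/C\rceil,(1-\eps)n)$ is admissible for all $n\ge C$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{Th:gen}
Let $(w_n)$ and $(w_n^*)$ be non-decreasing sequences of real numbers with $w_n\ge w_n^*\ge25n$. Assume that for every $n\ge1$ there are an admissible triple $(n,N_n,\Delta_n)$ and $\eps_n$ in $(0,1)$ such that
$$
w_n-w_n^*\le(1-\eps_n)\Delta_n,\qquad w^*_{N_n}\ge4n/\eps_n .
$$
Then there is $\xi$ in $K_\infty$ with $w_n(\xi)=w_n$ and $w_n^*(\xi)=w_n^*$ for every $n\ge1$.
\end{theorem}

Bell and Bugeaud \cite[Theorem 1.3]{BB} showed that $w_n^*$ is unchanged if the approximants are taken in $C_\infty$. The method used for Theorem \ref{Th:ineq} gives a pointwise form of this fact, which also applies to uniform exponents. Let $\hw_n^*(\xi)$ be the supremum of the $w$ such that, for all large $H$, some $\alpha$ in $K_\infty$ of degree at most $n$ satisfies $H(\alpha)\le H$ and $0<H(\alpha)|\xi-\alpha|<H^{-w}$. Define $\hw_n^@(\xi)$ in the same way with $\alpha$ in $C_\infty$.

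\begin{theorem}\label{Th:point}
Let $\xi$ be in $K_\infty$ with $|\xi|\le1$. For every algebraic $\alpha$ in $C_\infty$, there is an algebraic $\beta$ in $K_\infty$ with
$$
\deg\beta\le\deg\alpha,\qquad H(\beta)\le H(\alpha),\qquad|\xi-\beta|\le|\xi-\alpha|.
$$
Furthermore, $\hw_n^*(\xi)=\hw_n^@(\xi)=\hw_n^*(\xi^p)$ for every $\xi$ in $K_\infty$ which is not algebraic of degree at most $n$.
\end{theorem}

These are the equalities asked for in \cite[Problem 6.1]{BB}.

\section{Auxiliary results}

Roots are counted with multiplicity. We use the Newton polygon in the following form. Let $P\ne0$ be in $K_\infty[X]$, let $\xi$ be in $K_\infty$, and write $P(\xi+Y)=\sum c_iY^i$. The number of roots of $P$ in the disc $\nu(X-\xi)\ge d$ is the largest $i$ which minimizes $\nu(c_i)+id$. If this number is $1$, then the root lies in $K_\infty$.

For $P\ne0$ in $\F_q[T][X]$ with roots $\beta_i$, and for $\nu(\xi)\ge0$, Gauss's lemma gives
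\begin{equation}\label{roots}
\nu_\xi(P):=\nu(P(\xi))+h(P)=\sum_i\nu^+(\xi-\beta_i).
\end{equation}
In the same way, $s(\beta)=\nu(P_\beta'(\beta))+h(\beta)$. Distinct algebraic $\alpha,\beta$ in $C_\infty$ satisfy Liouville's inequality \cite[Proposition 3.4]{Oo17}
\begin{equation}\label{liou}
\nu(\alpha-\beta)\le h(\alpha)\deg\beta+h(\beta)\deg\alpha .
\end{equation}

\begin{lemma}\label{disc}
Let $\beta$ be separable of degree $n$, with $\nu(\beta)\ge0$. Then $s(\beta)\le(n-1)h(\beta)$. If $\nu(\xi)\ge0$ and $\beta$ is a root of $P_\beta$ closest to $\xi$, then
$$
\nu_\xi(P_\beta)\le\nu(\xi-\beta)+s(\beta).
$$
Equality holds whenever $\nu(\xi-\beta)>s(\beta)$.
\end{lemma}

\begin{proof}
The discriminant of $P_\beta$ is a nonzero element of $\F_q[T]$ of absolute value at most $H(\beta)^{2n-2}q^{-2s(\beta)}$. Every other root $\beta'$ satisfies $\nu(\xi-\beta')\le\nu(\beta-\beta')$, with equality if $\nu(\xi-\beta)>s(\beta)$. Now apply \eqref{roots}.
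\end{proof}

We use Cartier operators in both variables. Those in the variable $T$ are a main tool of \cite{BB}, and the next two lemmas follow the arguments given there.

\begin{lemma}\label{cartier}
Let $Q$ be a power of $p$, let $\xi$ be in $K_\infty$ and $R$ in $\F_q[T][X]$. Write $R(\xi^Q+Y)=\sum r_jY^j$, and fix $i$ with $r_i\ne0$. There is $S$ in $\F_q[T][X]$, with $\deg S\le\deg R$ and $h(S)\le h(R)/Q$, such that $S(\xi+Y)=\sum b_jY^j$ satisfies
$$
b_i\ne0,\qquad \nu(b_0)\ge\frac{\nu(r_0)}Q,\qquad \nu(b_0)-\nu(b_i)\ge\frac{\nu(r_0)-\nu(r_i)}Q .
$$
\end{lemma}

\begin{proof}
Write $R(X^Q)=\sum_{l=0}^{Q-1}T^lR_l(X)^Q$ with $R_l$ in $\F_q[T][X]$. The $R_l$ obey the required bounds for degree and height. If $R_l(\xi+Y)=\sum_jr_{l,j}Y^j$, then $r_j=\sum_lT^lr_{l,j}^Q$. The nonzero terms have distinct valuations, so $\nu(r_j)=\min_l(Q\nu(r_{l,j})-l)$. Take $S=R_l$, where $l$ attains this minimum for $j=i$.
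\end{proof}

\begin{lemma}\label{sep}
Let $w\ge0$, and let $\xi$ in $K_\infty$ be not algebraic of degree at most $n$. If $\nu(P(\xi))\le wh(P)+O(1)$ for all separable irreducible $P$ of degree at most $n$, then $w_n(\xi)\le w$.
\end{lemma}

\begin{proof}
We extend the bound to all nonzero $P$ of degree at most $n$ by induction on the degree. It holds for constants and passes to products, since $h$ is additive. If $P$ is irreducible and inseparable, then $P(X)=R(X^p)$. Lemma \ref{cartier} gives $S\ne0$ of smaller degree with $\nu(P(\xi))\le p\nu(S(\xi))$ and $ph(S)\le h(P)$.
\end{proof}

For $F=\sum a_iX^i$ and $Q$ a power of $p$, put $F^{[Q]}=\sum_ia_{iQ+Q-1}X^i$. This is the Cartier operator in the variable $X$. For any $\xi$ in $C_\infty$,
\begin{equation}\label{hasse}
F(\xi+Y)=\sum_ic_iY^i\quad\text{implies}\quad F^{[Q]}(\xi^Q+Y)=\sum_ic_{iQ+Q-1}Y^i .
\end{equation}
Indeed, for $F=X^{iQ+l}$ with $0\le l<Q$, this follows from $F(\xi+Y)=(\xi^Q+Y^Q)^i(\xi+Y)^l$.

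Lastly, we consider translations. If $\beta_1,\dots,\beta_m$ are the roots of $P_\beta$, then
\begin{equation}\label{places}
h(\beta)=\sum_v\sum_{i=1}^m\log_q\max\{1,|\beta_i|_v\},
\end{equation}
where $v$ runs over the places of $K$. Here each absolute value is extended to an algebraic closure, and $|D|_D=q^{-\ell}$ for a monic irreducible $D$ of degree $\ell$. Let $G_D$ be the group of the $q^\ell$ fractions $A/D$ with $\deg A<\ell$. Call $\rho$ in $G_D$ \emph{suitable} for $\beta$ if $|\beta_i+\rho|_D=\max\{|\beta_i|_D,q^\ell\}$ for every $i$.

\begin{lemma}\label{transl}
Every $\rho$ in $G_D$ satisfies $|h(\beta+\rho)-h(\beta)|\le m\ell$. At most $m$ elements of $G_D$ are not suitable for $\beta$. If $\rho$ is suitable, then $h(\beta+\rho)\ge h(\beta)$.
\end{lemma}

\begin{proof}
Translation by $\rho$ changes only the terms with $v=D$ in \eqref{places}. This gives the first and last assertions. If $\rho$ is not suitable, then $|\beta_i+\rho|_D<q^\ell$ for some $i$. For a given $i$ there is at most one such $\rho$, because nonzero elements of $G_D$ have absolute value $q^\ell$ at $D$.
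\end{proof}

\section{Proofs of Theorems \ref{Th:point} and \ref{Th:ineq}}

Adding a polynomial in $T$ to $\xi$ changes none of the exponents, so we assume that $\nu(\xi)\ge0$. Both proofs apply \eqref{hasse} to a power of a polynomial. This device is familiar from the Hasse invariant and from the theory of test ideals \cite{BMS}.

\begin{proof}[Proof of Theorem \ref{Th:point}]
Put $d=\nu(\xi-\alpha)$. We may assume that $0<d<\infty$, since otherwise $\beta=0$ or $\beta=\alpha$ will do. Among the nonzero polynomials of height at most $H(\alpha)$ having a root in the disc $\nu(X-\xi)\ge d$, choose $P$ of least degree. It suffices to show that $P$ has only one root there.

Suppose that it has $k\ge2$ roots there. Let $Q$ be a large power of $p$ and write $2Q-1=jk+e$ with $0\le e<k$, so that $j<Q$. If $P(\xi+Y)^j=\sum c_iY^i$, then $c_{jk}\ne0$ and
$$
\nu(c_i)\ge\nu(c_{jk})+(jk-i)d\quad\text{for all }i.
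$$
Now $c_{jk}$ is the coefficient of $Y^{2Q-1}$ in $(X-\xi)^eP^j$, where $X=\xi+Y$. Hence, for some $l\le e$, the coefficient $r_1$ of $Y^{2Q-1}$ in $F=X^lP^j$ satisfies $\nu(r_1)\le\nu(c_{jk})$. The coefficient $r_0$ of $Y^{Q-1}$ in $F$ satisfies $\nu(r_0)\ge\nu(c_{jk})+(Q-e)d$.

By \eqref{hasse}, we have $F^{[Q]}(\xi^Q+Y)=r_0+r_1Y+\cdots$. Also $\deg F<Q\deg P$ and $h(F)=jh(P)$. Lemma \ref{cartier} therefore gives $S$ with $\deg S<\deg P$, $h(S)\le h(P)$, $b_1\ne0$ and
$$
\nu(b_0)-\nu(b_1)\ge(1-k/Q)d .
$$
The left side is an integer or $+\infty$, so it is at least $d$ when $Q$ is large. Thus $S$ has a root in the disc, contrary to the choice of $P$.

The equality $\hw_n^*(\xi)=\hw_n^@(\xi)$ follows. Raising approximants to the power $p$ gives $\hw_n^*(\xi^p)\ge\hw_n^*(\xi)$. Conversely, let $\nu(\xi^p-\alpha)=d$. The coefficients of $P_\alpha(\xi^p+Y)$ satisfy $\nu(r_0)\ge\nu(r_i)+id$ for some $i\ge1$. By Lemma \ref{cartier}, there is $\beta$ in $C_\infty$ with $\deg\beta\le\deg\alpha$, $h(\beta)\le h(\alpha)/p$ and $\nu(\xi-\beta)\ge d/p$. Hence $\hw_n^@(\xi)\ge\hw_n^*(\xi^p)$.
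\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:ineq}]
In view of \eqref{BB}, we need only prove the bound involving $w_m(\xi)$, and we may assume that $w_n^*(\xi)$ and $w_m(\xi)$ are finite. Fix $\eps>0$. Let $P$ be separable and irreducible, of degree between $1$ and $n$. Put $h=h(P)$ and $d=\nu(\xi-\beta)$, where $\beta$ is a root of $P$ closest to $\xi$. By Theorem \ref{Th:point},
$$
d\le(w_n^*(\xi)+1+\eps)h+O(1).
$$

Consider $R=(P^{p-1})^{[p]}$. It has degree at most $m$, and $h(R)\le(p-1)h$. It is nonzero, since \eqref{hasse} gives $R(\beta^p)=P'(\beta)^{p-1}$. Moreover, $R(\xi^p)$ is the coefficient of $Y^{p-1}$ in
$$
P(\xi+Y)^{p-1}=P(\xi)^{p-1}\prod_i\Bigl(1+\frac Y{\xi-\beta_i}\Bigr)^{p-1},
$$
where the $\beta_i$ are the roots of $P$. Hence $\nu(R(\xi^p))\ge(p-1)(\nu(P(\xi))-d)$. Lemma \ref{cartier} gives $S\ne0$ of degree at most $m$ with
$$
h(S)\le\frac{p-1}p\,h,\qquad\nu(S(\xi))\ge\frac{p-1}p\bigl(\nu(P(\xi))-d\bigr).
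$$
On the other hand, $\nu(S(\xi))\le(w_m(\xi)+\eps)h(S)+O(1)$. Consequently,
$$
\nu(P(\xi))\le(w_n^*(\xi)+w_m(\xi)+1+2\eps)h+O(1),
$$
and Lemma \ref{sep} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{Pr:adm}}

Let $\Omega$ be the field of rational functions over $\F_q$ in countably many indeterminates. We first work with power series over $\Omega$, where parameters can be taken generic. A \emph{model of degree $n$} is an irreducible polynomial $P$ in $\Omega[u,X]$, of degree $n$ in $X$, together with a simple root $\alpha$ in $u\Omega[[u]]$. Its \emph{contact} is $s=\ord_uP_X(u,\alpha)$, where the subscript denotes a partial derivative. It is \emph{$N$-normal} if, for $1\le m<N$, every nonzero $R$ in $\Omega[u,X]$ with $\deg_XR\le m$ satisfies
\begin{equation}\label{normal}
\ord_uR(u,\alpha)\le(m+1)\deg_uR+m .
\end{equation}
Every model is $1$-normal.

\begin{lemma}\label{special}
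Let $n\ge2$ and $N\le n$. If there are $N$-normal models of degree $n$ with arbitrarily large contact $s$ and with $s>\Delta\deg_uP$, then $(n,N,\Delta)$ is admissible.
\end{lemma}

\begin{proof}
Given $\Lambda$, fix such a model with $s\ge\Lambda n(n+2)$, and put $h=\deg_uP$. For $1\le m<n$ and $t\ge1$, consider the $\Omega[u]$-module of the polynomials $R$ with $\deg_XR\le m$ and $\ord_uR(u,\alpha)\ge t$. Its determinant with respect to $1,X,\dots,X^m$ is $u^t$, up to a constant. Choose a basis $R_0,\dots,R_m$ for which the sum of the degrees $h_i=\deg_uR_i$ is minimal. The leading coefficients in $u$ are then linearly independent over $\Omega$, so $\sum h_i=t$. Put $\mu(m,t)=\min h_i$.

Since $\alpha$ has degree $n$, the order of $R(u,\alpha)$ is bounded on the nonzero elements of any finite-dimensional space of polynomials with $\deg_XR<n$. Thus $\mu(n-1,t)$ tends to infinity. Fix $t_1>\Lambda(h+1)$ with $\mu(n-1,t_1)>h$, and let $\alpha_0$ be the truncation of $\alpha$ modulo $u^{t_1+2s+1}$.

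Only finitely many elements of $\Omega$ occur as coefficients in $P$, $\alpha_0$, $P_X(u,\alpha_0)$, the bases chosen for $t\le t_1$, and their determinants. Since $K$ is infinite, we can specialize the indeterminates in $K$ so that all these elements are defined and the nonzero ones remain nonzero. Then substitute $T^{-E}$ for $u$, where $E$ is a large integer. We denote the result by a bar. The constants implied below are independent of $E$.

The least valuation of a coefficient of $\bar P$ is $O(1)$, because $u\nmid P$. Moreover,
$$
\nu(\bar P(\bar\alpha_0))\ge E(t_1+2s+1)-O(1),\qquad\nu(\bar P'(\bar\alpha_0))=Es+O(1).
$$
By Hensel's lemma, $\bar P$ has a simple root $\theta$ in $\mm$ with $\nu(\theta-\bar\alpha_0)\ge Et_1$ and $\nu(\bar P'(\theta))=Es+O(1)$. Clearing denominators shows that $h(\theta)\le Eh+O(1)$.

We claim that, for $1\le m<n$, $1\le t\le t_1$ and $S\ne0$ in $\F_q[T][X]$ of degree at most $m$,
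\begin{equation}\label{claim}
\nu_\theta(S)\ge Et\quad\text{implies}\quad h(S)\ge E\mu(m,t)-O(1).
\end{equation}
Multiplying $\bar R_i$ by $T^{Eh_i}$ and by a fixed denominator, we get linearly independent $S_0,\dots,S_m$ in $\F_q[T][X]$ with
$$
h(S_i)\le Eh_i+O(1),\qquad\nu(S_i(\theta))\ge Et-Eh_i-O(1).
$$
We can replace some $S_j$ by $S$ and keep independence. The determinant of the new family is a nonzero element of $\F_q[T]$. It is unchanged when the column of constant coefficients is replaced by the column of values at $\theta$. Taking its valuation, we find
$$
0\ge Et-h(S)-E\sum_{i\ne j}h_i-O(1)=Eh_j-h(S)-O(1),
$$
which proves \eqref{claim}.

If $\theta$ had degree less than $n$, then \eqref{claim} with $S=P_\theta$ would give $h(\theta)\ge E(h+1)-O(1)$, which is false for large $E$. So $\theta$ has degree $n$, and $s(\theta)=Es+O(1)\ge\Delta h(\theta)$. Lemma \ref{disc} gives $h(\theta)\ge Es/n\ge\Lambda(n+2)E$.

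Finally, let $\beta$ have degree $m<N$, let $d$ be the left side of \eqref{adm}, and put $t=\lfloor d/E\rfloor\le t_1$. If $t\le0$, then \eqref{adm} is clear. Otherwise $\nu_\theta(P_\beta)\ge Et$ by \eqref{roots}, while $\mu(m,t)\ge(t-m)/(m+1)$ by \eqref{normal}. Hence \eqref{claim} yields
$$
d<E(t+1)\le(m+1)h(\beta)+(m+1)E+O(1),
$$
and \eqref{adm} follows.
\end{proof}

\begin{proof}[$\bullet$ Proof of (1)]
Let $\eta$ in $u\F_q[[u]]$ satisfy $\eta^n+\eta=u$. For $r\ge1$, the series $\alpha=u^r/(1+u^r\eta)$ has degree $n$ over $\Omega(u)$. It is a root of the primitive polynomial
$$
P=(u^r-X)^n+(u^r-X)(u^rX)^{n-1}-u(u^rX)^n .
$$
We have $\deg_uP=nr+1$ and $P_X(u,\alpha)=-(u^r\alpha)^n(1+n\eta^{n-1})\alpha^{-2}$, so the contact is $2(n-1)r$. Apply Lemma \ref{special}.
\end{proof}

The next lemma uses Frobenius to produce very good approximations, an idea going back to \cite{Mah49}. Let $z$ be one of the indeterminates and put $k=\F_q(z)$.

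\begin{lemma}\label{seed}
Let $n\ge3$ with $p\nmid n-1$, and let $Q$ be a power of $p$. There is an irreducible $\Gamma$ in $k[x,y]$, of degree $n$ in $y$, with a simple root $f$ in $xk[[x]]$, such that
$$
\deg_x\Gamma\le\frac{2Q}{n-1}+4n,\qquad\ord_x\Gamma_y(x,f)\ge2Q .
$$
\end{lemma}

\begin{proof}
Put $m=n-1$ and write $Q=bm+r$ with $0\le r<m$. Consider
$$
g=X^m\,\frac{X-z}{1-zX},\qquad Z=\frac{X^Q}{g^b}=X^r\Bigl(\frac{1-zX}{X-z}\Bigr)^b .
$$
Then $\deg g=n$ and $\deg Z\le Q/m+n$. Since $X$ is separable over $k(g)$ and $X^Q=Zg^b$, we have $k(g,Z)=k(X)$.

We shall find a rational function field $k(\lambda)=k(G,Y)$, with $G$ separable of degree $n$ in $\lambda$, a non-constant $v$ in $k(x)$, and two distinct solutions $\lambda_\pm$ in $k[[x]]$ of $G(\lambda)=v(x)$, such that:
\begin{itemize}
\item[(a)] $\deg v\cdot\deg Y\le2Q/m+4n$;
\item[(b)] the series $f_\pm=Y(\lambda_\pm)$ lie in $k[[x]]$ and are congruent modulo $x^{2Q}$;
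\item[(c)] above some point of the projective line, $v$ is totally ramified and $G$ has an unramified point.
\end{itemize}
This suffices. Indeed, by (c) the field $k(x,\lambda_+)$ has degree $\deg v$ over $k(\lambda_+)$, hence degree $n$ over $k(x)$. It is generated over $k(x)$ by $f_+$. Substitute $v(x)$ for $G$ in the irreducible relation between $G$ and $Y$. This gives the minimal polynomial $\Gamma$ of $f_+$ over $k[x]$, with $\deg_x\Gamma\le\deg v\cdot\deg Y$, and shows that $f_-$ is also a root. We have $f_-\ne f_+$, because $G$ and $Y$ generate $k(\lambda)$. Thus $(y-f_+)(y-f_-)$ divides $\Gamma$ in $k[[x]][y]$, and $\ord_x\Gamma_y(x,f_+)\ge2Q$. It remains to translate $y$ by $f_+(0)$.

\smallskip
\emph{The case of odd $p$.} The involution $X\mapsto1/X$ inverts $g$ and $Z$. Its fixed field is $k(\lambda)$, where $\lambda=X+1/X$, and this field contains
$$
G=g+\frac1g,\qquad Y=\frac{Z-g}{1-gZ}.
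$$
Their degrees in $\lambda$ are $n$ and at most $Q/(2m)+n$. As $k(g,Y)=k(X)$ has degree at most $2$ over $k(G,Y)$, we get $k(G,Y)=k(\lambda)$. The function
$$
\frac{Xg'}g=m+\frac{1-z^2}{1+z^2-z\lambda}
$$
has a simple zero at $\lambda_0=((m-1)z^2+m+1)/(mz)\ne\pm2$. Write $\lambda_0=X_0+1/X_0$, so that $X_0\notin\{0,\pm1,z,1/z\}$. Since $g'(X_0)=0$, the logarithmic derivative of $g(X_0)$ with respect to $z$ equals
$$
\frac{X_0^2-1}{(X_0-z)(1-zX_0)}\ne0 .
$$
In particular $g(X_0)\ne\pm1$. Therefore $dG/d\lambda=g'(1-g^{-2})/(1-X^{-2})$ has a simple zero at $\lambda_0$, and $G=G(\lambda_0)+c(\lambda-\lambda_0)^2+\cdots$ with $c$ in $k^\times$.

Take $v=G(\lambda_0)+cx^4$. Hensel's lemma gives solutions $\lambda_\pm=\lambda_0\pm x^2+\cdots$. Condition (a) holds, and (c) holds above $\infty$, since $G$ has a simple pole at $z+1/z$. Lift $\lambda_\pm$ to $X_\pm$ in $X_0+x^2k(X_0)[[x]]$. The series $g(X_\pm)$ are equal or reciprocal, and $g(X_0)\ne\pm1$, so they are equal. Hence
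\begin{equation}\label{frob}
Z(X_+)-Z(X_-)=(X_+-X_-)^Q\,g(X_+)^{-b}\equiv0\pmod{x^{2Q}}.
\end{equation}
The functions $Z-g$ and $1-gZ$ do not both vanish at $X_0$. After replacing $Y$ by $1/Y$ if necessary, we obtain (b).

\smallskip
\emph{The case $p=2$.} Here $m$ is odd. Take $\lambda=X$, $G=g$ and $Y=Z$. We have
$$
g'=\frac{zX^{m-1}(X+1)^2}{(1+zX)^2},\qquad g(1+x)=1+c_2x^2+c_3x^3+\cdots .
$$
The first formula shows that $c_3\ne0$, and $(1+z)c_2=\binom{m+1}2+z\binom m2\ne0$. Choose $e_1,e_2$ in $k$ so that
$$
v=1+\frac{c_2x^2}{1+e_1x+e_2x^2}\equiv g(1+x)\pmod{x^5}.
$$
With $X=1+x+x^2W$, the equation $g(X)=v$ becomes $c_2W^2+c_3W+O(x)=0$ after division by $x^4$. It has two solutions in $k[[x]]$, which give $X_+\equiv X_-\pmod{x^2}$. Now (b) follows as in \eqref{frob}, and (a) is clear. Condition (c) holds above $1$, since the $n-2$ points of $g^{-1}(1)$ other than $1$ are unramified.
\end{proof}

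\begin{proof}[$\bullet$ Proof of (2)]
For $n=2$ this is (1). For $n\ge3$, let $Q$ tend to infinity in Lemma \ref{seed} and apply Lemma \ref{special}.
\end{proof}

\begin{proof}[$\bullet$ Proof of (3)]
We pull back one curve of Lemma \ref{seed} by a map which multiplies the contact and makes the root generic in small degrees. Put $a=\deg_x\Gamma$, $b=\deg_y\Gamma$ and $s_0=\ord_x\Gamma_y(x,f)$. Taking first $b$ and then $Q$ large, we fix $\Gamma$ with
\begin{equation}\label{eff}
s_0>(1-\eps)\,b\,(a+b).
\end{equation}
Write $\Gamma=(y-f(x))\Gamma_1(x,y)$, so that $\Gamma_1(x,f(x))$ has order $s_0$.

Let $n$ be large and put $N=\lfloor n/(a+b)\rfloor-(s_0+b+1)$. There are integers $e,j$ with $s_0<e\le s_0+b$ and
\begin{equation}\label{degree}
n=a(N+1)+b(N+j)-s_0-e .
\end{equation}
The choice of $N$ gives $j>e$, and $N>s_0+e$ for large $n$. Choose $f_0$ in $k[x]$ of degree exactly $j$ with $\ord_x(f-f_0)=e$, and put $F(X)=X^jf_0(1/X)$. Then $F(0)\ne0$. The role of $F$ is to make the degree exactly $n$.

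Take new indeterminates $z_2,\dots,z_N,c,c_1,c_2$, and put $\phi=X+z_2X^2+\dots+z_NX^N$. For a large integer $r$, expand $X^{Nr}=\sum_{i=0}^rA_i(X)\phi^i$ with $\deg A_i<N$. Define
$$
B=\phi(X)-u,\qquad A=B+c\sum_{i=0}^rA_i(X)u^i .
$$
Both have degree $N$ in $X$, and $A\equiv cX^{Nr}\pmod B$. Finally, set
$$
x=\frac B{XB+c_1},\qquad y=\frac{FA}{X^jA+c_2},\qquad P=(XB+c_1)^a(X^jA+c_2)^b\,\Gamma(x,y).
$$
Then $P$ is a polynomial with $\deg_uP\le a+br$.

\emph{Irreducibility.} Let $k'=k(z_2,\dots,z_N,c)$. In the variables $C_1=XB+c_1$ and $C_2=X^jA+c_2$ we have $P=C_1^aC_2^b\,\Gamma(B/C_1,FA/C_2)$. This is irreducible over $k'(u,X)$, because $\Gamma$ is. Since neither variable divides $\Gamma$, the coefficients include, up to constants, a power of $B$ and a power of $FA$. These are coprime. By Gauss's lemma, $P$ is irreducible in $k'[u,X,c_1,c_2]$, and hence in $\Omega[u,X]$.

\emph{The degree.} Expanding in $V=1/X$, we have $x=V+O(V^N)$ and $y=f_0(V)+O(V^N)$. Since $e>s_0$, the series $\Gamma(V,f_0(V))$ has order $e+s_0<N$. So $\Gamma(x,y)$ has the same order, and $\deg_XP=n$ by \eqref{degree}.

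\emph{The root.} Let $\mathcal O$ be the localization of $k(z_2,\dots,z_N,c_1,c_2)[c]$ at the ideal $(c)$. The series $\Phi=y-f(x)$ lies in $\mathcal O[[u,X]]$ and vanishes at the origin. Its derivative $\Phi_X(0,0)$ is congruent to $F(0)/c_2-f'(0)/c_1$ modulo $c$, so it is a unit. Hence $\Phi(u,\alpha)=0$ for some $\alpha$ in $u\mathcal O[[u]]$.

Let $\gamma=u+\cdots$ be the solution of $\phi(\gamma)=u$. Its coefficients lie in $\F_q[z_2,\dots,z_N]$. The series $\Phi(u,\gamma)$ is $cu^{Nr}$ times a unit of $\mathcal O[[u]]$. The same then holds for $\alpha-\gamma$, for $B(u,\alpha)$, and for $x(u,\alpha)$. As $P$ is a unit times $\Phi\,\Gamma_1(x,y)$, the series $\alpha$ is a simple root of $P$ with contact $s=s_0Nr$.

\emph{Normality.} Fix $1\le m<N$ and $h\ge0$, and put $t=(m+1)(h+1)$. Consider the linear map $R\mapsto R(u,\alpha)\bmod u^t$ on the $t$-dimensional space of polynomials with $\deg_XR\le m$ and $\deg_uR\le h$. To prove \eqref{normal}, we must show that its determinant is nonzero. It suffices to do so after a specialization. Putting $c=0$ turns $\alpha$ into $\gamma$. Next, specialize $\phi$ to $X+X^{m+1}$. For $R\ne0$, the polynomial $R(X+X^{m+1},X)$ is nonzero and of degree less than $t$. Since $\gamma$ has order $1$, its value $R(u,\gamma)$ at $\gamma$ has order less than $t$, as required.

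We have obtained $N$-normal models of degree $n$ with $s/\deg_uP\ge s_0Nr/(a+br)$. This bound tends to $s_0N/b$ as $r$ tends to infinity. For large $n$, we have $s_0N/b>(1-\eps)n$ by \eqref{eff}, and $N\ge n/(2a+2b)$. Lemma \ref{special} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{Th:gen}, \ref{Th:presc}, and \ref{Th:T}}

Assume the hypotheses of Theorem \ref{Th:gen}. Put $\delta_n=w_n-w_n^*$ and $\sigma_m=(w_m^*-m)/3$. Since $\sigma_m\ge8w_m^*/25$, we have
\begin{equation}\label{sigma}
\sigma_m\ge8m\quad(m\ge1),\qquad\sigma_m>n/\eps_n\quad(m\ge N_n).
\end{equation}
An algebraic $\beta$ in $C_\infty$ of degree $m$ is called a \emph{$t$-neighbour} of $\alpha$ if $\beta\ne\alpha$ and
$$
\nu(\alpha-\beta)\ge t\ge\sigma_mh(\beta).
$$

\begin{lemma}\label{step}
Let $n,M\ge1$ and $t_0\ge10M$ be integers, and let $\xi_0$ be in $\mm$. There are separable $\alpha$ in $\mm$, of degree $n$ and of arbitrarily large height, such that
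$$
\nu(\alpha-\xi_0)\ge t_0,\qquad\Bigl|\frac{s(\alpha)}{h(\alpha)}-\delta_n\Bigr|\le\frac1M,
$$
and $\alpha$ has no $t$-neighbour of degree at most $M$ for any integer $t$ with $2t_0\le t\le(w_n^*+1)h(\alpha)$.
\end{lemma}

\begin{proof}
Write $\eps=\eps_n$. Let $\theta$ be given by the admissibility of $(n,N_n,\Delta_n)$, with $h=h(\theta)$ large. Put $\kappa=s(\theta)/(\delta_nh)$ if $\delta_n>0$, and $\kappa=2nM/(1-\eps)$ otherwise. By Lemma \ref{disc}, we have $1/(1-\eps)\le\kappa\le\kappa_0$, where $\kappa_0$ depends neither on $\theta$ nor on $\Lambda$. We take $\Lambda=\max\{(w_n^*+1)(\kappa_0+1),n/\eps\}$, and set
$$
J=8M^2,\qquad\ell=\Bigl\lceil\frac{(\kappa-1)h}{nJ}\Bigr\rceil,\qquad L=J\ell .
$$
Then
\begin{equation}\label{hL}
h\le n(1/\eps-1)L .
\end{equation}
In particular, $\ell$ is at least a constant multiple of $h$. For large $h$ we can thus choose distinct monic irreducible polynomials $D_1,\dots,D_J$ of degree $\ell$, none of which divides the leading coefficient of $P_\theta$. Choose $\rho_j$ in $G_{D_j}$ independently and uniformly at random, and put
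$$
\theta_j=\theta+\rho_1+\dots+\rho_j,\qquad\alpha=\theta_J .
$$
We have $s(\alpha)=s(\theta)$. With probability $1-o(1)$ as $h$ tends to infinity, no $\rho_j$ is zero. In that case \eqref{places} gives $h(\alpha)=h+nL=\kappa h+O(1)$. The condition on $s(\alpha)/h(\alpha)$ then holds, and $(w_n^*+1)h(\alpha)\le\Lambda h$.

\emph{The range $t\le L$.} The sum of the $\rho_j$ is uniformly distributed among the fractions $A/(D_1\cdots D_J)$ with $\deg A<L$. These form a system of representatives for $\mm/T^{-L}\mm$. Hence $\nu(\alpha-\xi_0)\ge t_0$ has probability $q^{1-t_0}$. Likewise, for fixed $\beta$ and $1\le t\le L$, the event $\nu(\alpha-\beta)\ge t$ has probability at most $q^{1-t}$. There are at most $mq^{m+1+t/4}$ elements $\beta$ of degree $m$ with $h(\beta)\le t/(8m)$. So the probability of a $t$-neighbour of degree at most $M$, for some $t$ in $[2t_0,L]$, is at most
$$
\sum_{m\le M}\ \sum_{t\ge2t_0}mq^{m+2-3t/4}\le3M^2q^{M+2-3t_0/2}\le\tfrac12q^{1-t_0}.
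$$

\emph{The range $L<t\le\Lambda h$.} Fix such a $t$, together with $m\le M$ and $1\le j\le J$. By \eqref{liou}, at most one $\beta^*$ of degree $m$ satisfies
$$
\nu(\theta_{j-1}-\beta^*)\ge t,\qquad h(\beta^*)\le t/(4m).
$$
It depends only on $\rho_1,\dots,\rho_{j-1}$. By Lemma \ref{transl}, the probability that it exists and that $\rho_j$ is not suitable for it is at most $Mq^{-\ell}$. There are $O(h)$ triples $(t,m,j)$, so with probability $1-o(1)$ this happens for none of them. We show that $\alpha$ then has no $t$-neighbour of degree $m\le M$.

Suppose that $\beta$ is one. Put $\beta_j=\beta-\rho_{j+1}-\dots-\rho_J$, so that $\nu(\theta_j-\beta_j)\ge t$. If $h(\beta_j)\le h(\beta)$, then
$$
h(\beta_{j-1})\le t/(8m)+m\ell\le t/(4m).
$$
So $\beta_{j-1}$ is the element $\beta^*$ attached to $(t,m,j)$. Thus $\rho_j$ is suitable for it, and $h(\beta_{j-1})\le h(\beta_j)$. By descending induction this holds for every $j$, whence $h(\beta_0)\le h(\beta)$. Suitability also shows that every conjugate of $\beta_j$, and hence of $\beta$, has absolute value at least $q^\ell$ at $D_j$. By \eqref{places}, we get $h(\beta)\ge mL$.

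Note that $\beta_0\ne\theta$. If $m<N_n$, then \eqref{adm} and \eqref{hL} give
$$
t\le(m+1)h(\beta_0)+L\le(m+2)h(\beta).
$$
If $m\ge N_n$, then \eqref{liou} and \eqref{hL} give
$$
t\le nh(\beta_0)+mh\le(n/\eps)h(\beta).
$$
In both cases $t<\sigma_mh(\beta)$ by \eqref{sigma}, a contradiction.

Altogether, $\alpha$ has the required properties with probability at least $\frac12q^{1-t_0}-o(1)$, which is positive for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:gen}]
Let $(n_k)_{k\ge1}$ be a sequence in which every positive integer occurs infinitely often. Start with $\xi_1=0$ and $t_1=10$. Given $\xi_k$ and $t_k\ge10k$, apply Lemma \ref{step} with $(n,M,t_0,\xi_0)=(n_k,k,t_k,\xi_k)$. Choose the resulting $\alpha_k$ with $h(\alpha_k)\ge2t_k$, and put
$$
d_k=\lfloor(w_{n_k}^*+1)h(\alpha_k)\rfloor,\qquad\xi_{k+1}=\alpha_k+T^{-d_k},\qquad t_{k+1}=d_k+1 .
$$
Since $\nu(\xi_{k+1}-\xi_k)\ge t_k$, the $\xi_k$ converge to some $\xi$ in $\mm$, and $\nu(\xi-\alpha_k)=d_k$.

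Let $\beta$ in $C_\infty$ be algebraic of degree $m$ and different from every $\alpha_k$. Let $d$ be an integer with $2t_m\le d\le\nu(\xi-\beta)$. Choose $k\ge m$ with $2t_k\le d<2t_{k+1}$, and put $t=\min\{d,d_k\}$. Then $t\ge2t_k$, $t\ge d/3$ and $\nu(\alpha_k-\beta)\ge t$. As $\beta$ is not a $t$-neighbour of $\alpha_k$, we have $d<3\sigma_mh(\beta)$. Therefore
\begin{equation}\label{others}
\nu(\xi-\beta)\le(w_m^*-m)h(\beta)+2t_m .
\end{equation}
It follows that $\xi$ is transcendental and that $w_n^*(\xi)=\max_{m\le n}w_m^*=w_n^*$.

As $k$ tends to infinity with $n_k=m$, Lemma \ref{disc} gives
$$
\nu(P_{\alpha_k}(\xi))=d_k+s(\alpha_k)-h(\alpha_k)=(w_m+o(1))h(\alpha_k).
$$
A separable irreducible $P$ of degree $m$ which vanishes at no $\alpha_k$ satisfies $\nu(P(\xi))\le w_m^*h(P)+2t_m$, by \eqref{roots}, \eqref{others} and Lemma \ref{disc}. By Lemma \ref{sep}, we conclude that $w_n(\xi)=\max_{m\le n}w_m=w_n$.
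\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:presc}]
We may assume that $\eps\le1/4$. Put $\eta=\eps/2$, let $C$ be given by Proposition \ref{Pr:adm}(3) for $\eta$, and take $\tau=4C/\eta$. For $n=1$ use the triple $(1,1,0)$. For $n\ge2$ use
$$
\begin{array}{ll}
(n,\lceil n/C\rceil,(1-\eta)n)&\text{if }n\ge C,\\
(n,1,(1-\eta)(n-1))&\text{if }n<C\text{ and }p\nmid n-1,\\
(n,1,5/4)&\text{if }n<C\text{ and }p\mid n-1 .
\end{array}
$$
These are admissible by Proposition \ref{Pr:adm}, since $n\ge3$ in the last case. In each case $w_n-w_n^*\le(1-\eta)\Delta_n$ and $w_{N_n}^*\ge\tau n/C=4n/\eta$. As $\tau\ge25$, Theorem \ref{Th:gen} applies with $\eps_n=\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $\tau$ correspond to $\eps=1-\delta$, and let $\omega\ge\tau$. Take $w_n^*=\omega n$. Take $w_n=\omega n+\delta\min\{1,n-1\}$ for $n\le\tau$, and $w_n=\omega n+\delta(n-1)$ for $n>\tau$.
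\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:T}]
For $j\ge2$, let $C_j$ be given by Proposition \ref{Pr:adm}(3) for $\eps=1/j$. For large $n$, let $j=j(n)$ be the largest integer with $jC_j^2\le n$. It tends to infinity with $n$. Put $w_n^*=25n^2$ for all $n$. For large $n$, put $w_n=w_n^*+(1-1/j)^2n$, and use the triple $(n,\lceil n/C_j\rceil,(1-1/j)n)$ with $\eps_n=1/j$. Then $w^*_{N_n}\ge25jn$. For the remaining $n$, put $w_n=w_n^*$, and use $(n,1,0)$ with $\eps_n=1/2$. After adding one sufficiently large constant to both sequences, all the hypotheses of Theorem \ref{Th:gen} hold.
\end{proof}

\section{Further problems}

Our results do not describe all the pairs of sequences which occur. First, the threshold $\tau$ that we obtain tends to infinity as $\eps$ tends to $0$. This leaves one value of the difference of types undecided.

\begin{problem}
Is there an $S$-number $\xi$ in $K_\infty$ with $w(\xi)=w^*(\xi)+1$?
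\end{problem}

The extra hypothesis in Theorem \ref{Th:presc} comes from Lemma \ref{seed}, whose proof needs $p\nmid n-1$.

\begin{problem}
Can the condition on the degrees $n\le\tau$ with $n\equiv1\pmod p$ be removed from Theorem \ref{Th:presc}?
\end{problem}

Finally, we do not know whether the new term in Theorem \ref{Th:ineq} is best possible.

\begin{problem}
For $n\ge p+2$, how large can $w_n(\xi)-w_n^*(\xi)$ be if $w_m(\xi)=m$ for every $m<n$?
\end{problem}

\end{document}
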